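\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Races in short intervals without linear independence]{Prime number races in short intervals\\ without linear independence}
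\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis (RH), but no linear independence of the zeros, we show that the weighted counts of primes in $r$ consecutive intervals of length $\delta x$ take each of their $r!$ orderings on a set of positive lower density. Here $r$ is arbitrary, and $\delta$ is any small number outside a set of logarithmic density zero. For intervals of length $x/(\log\log x)^c$ with $0<c<1$, every ordering occurs infinitely often, and there is no exceptional set. The main input is unconditional: at all but boundedly many dyadic scales up to $\log x$, there are clusters of primes which are shared among $r$ given intervals in approximately prescribed proportions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Comparative prime number theory began in 1853 with Chebyshev's remark that primes of the form $4n+3$ tend to outnumber those of the form $4n+1$. Littlewood proved that the lead nevertheless changes infinitely often. With more contestants one arrives at the \textit{Shanks--R\'enyi problem}: does every ordering occur infinitely often?

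In 1994, Rubinstein and Sarnak \cite{RS} gave an affirmative answer for residue classes under the generalized Riemann hypothesis (GRH) and the \textit{linear independence conjecture} (LI) for the ordinates of the zeros. Martin and Ng \cite{MN} weakened the second assumption, but they still require many ordinates which take part in no linear relation. Ford and Konyagin \cite{FK} showed that some assumption on the real parts of the zeros is needed.

Much less is known without any independence. Kaczorowski proved under GRH that the class $1$ both leads and trails on sets of positive lower density \cite{K1}, and that all orderings occur in the weighted race modulo $5$ \cite{K2}. Most other results concern two contestants (see the introduction of \cite{MN}).

Recently, Leung \cite{L} introduced a race whose contestants are short intervals of length $\delta x$ near $x$. Under RH and LI, he proved that their weighted prime counts are asymptotically jointly Gaussian as $\delta\to0^+$. It follows that every ordering occurs when $\delta$ is small.

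In this paper, we obtain this last conclusion from RH alone, for almost all $\delta$. Write
\[
\psi_j(x,h):=\psi(x+jh)-\psi(x+(j-1)h),\qquad \psi(x):=\sum_{n\leq x}\Lambda(n).
\]

\begin{corollary}\label{cor:intro}
Assume RH, and let $r\geq2$. For a permutation $\sigma$ of $\{1,\dots,r\}$, consider the inequalities
\begin{equation}\label{eq:race}
\psi_{\sigma(1)}(x,h)>\psi_{\sigma(2)}(x,h)>\cdots>\psi_{\sigma(r)}(x,h).
\end{equation}
\begin{enumerate}
\item[(i)] Let $h=\delta x$. For all $\delta\in(0,1)$ outside a set of logarithmic density zero, and for every $\sigma$, the set of $x$ satisfying \eqref{eq:race} has positive lower density.
\item[(ii)] Let $h=x/(\log\log x)^c$ with $0<c<1$. For every $\sigma$, there are arbitrarily large $x$ satisfying \eqref{eq:race}.
\end{enumerate}
\end{corollary}

To our knowledge, this is the first prime number race with arbitrarily many contestants in which all orderings are shown to occur without an independence hypothesis. The same holds for any fixed configuration of disjoint intervals, and for all sign patterns of the deviations from the mean (see Theorems \ref{thm:main} and \ref{thm:moving}).

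The proof goes from primes to zeros and back. Under RH, the normalized error term in the prime number theorem is almost periodic in $\log x$, so an ordering which occurs once, with room to spare, keeps returning. This principle is classical and underlies Kaczorowski's work. The difficulty is to find one occurrence. We look for it at $x$ only slightly larger than $1/\delta$, where the intervals are so short that the sieve of Maynard and Tao \cite{M,P} applies.

That sieve does not say which intervals receive the primes. Banks, Freiberg and Maynard \cite{BFM} combined it with an upper bound for prime pairs to find primes in some $m+1$ out of $8m+1$ given blocks, and Merikoski \cite{Me} obtained two out of four. We need all the blocks, in prescribed proportions. We therefore arrange the candidates for primality in a tree which repeats the desired proportions at many scales. The relative density of the primes is a martingale along the tree, and the bound for prime pairs makes it bounded in $L^2$. Hence at some scale it hardly moves, and there the primes inherit the proportions of the candidates. Pigeonholing over lacunary scales is familiar from Bourgain's work on Euclidean density theorems \cite{B}. It is also the source of our exceptional set of $\delta$.

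This part of the argument is unconditional. In Section \ref{sec:shorter}, we use it to show that all orderings occur for intervals of any large fixed length, and for a positive proportion of intervals of length $\lambda\log x$.

\section*{Notation and convention}

\begin{itemize}
\item $[r]:=\{1,\dots,r\}$, and $\meas$ denotes Lebesgue measure;
\item the lower and upper densities of $S\subseteq[1,\infty)$ are the lower and upper limits of $\meas(S\cap[1,X])/X$, so that positive lower density implies positive lower logarithmic density;
\item a dyadic interval is an interval $[2^{-m},2^{1-m})$ with $m\in\mathbb{Z}$;
\item $S\subseteq(0,1)$ has logarithmic density zero if $\int_{S\cap[\delta,1)}dy/y=o(\log\frac1\delta)$ as $\delta\to0^+$;
\item $\rho=\frac12+i\gamma$ runs over the nontrivial zeros of $\zeta(s)$, with multiplicity;
\item $\|y\|$ is the distance from $y$ to the nearest integer;
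\item implied constants may depend on all parameters which stay fixed as $X\to\infty$.
\end{itemize}

\section{Preliminaries}

Fix $r\geq2$ and $\bt\in\R^r$ with $|t_j-t_k|\geq1$ for $j\neq k$, and put
\[
T:=1+\max_j|t_j|,\qquad K:=30T,\qquad \eta:=\frac1{40T}.
\]
The contestants are the disjoint intervals
\[
I_j(x,h):=\bigl(x+(t_j-\tfrac12)h,\ x+(t_j+\tfrac12)h\bigr],\qquad j\in[r].
\]
Let $\pi_j(x,h)$ be the number of primes in $I_j(x,h)$, let $\bpi(x,h)$ be the vector of these numbers, and let $\Pi(x,h)$ be their sum. As in \cite{L}, let $\bE(x;\delta,\bt)$ be the vector with coordinates
\[
E(x;\delta,t_j):=\frac1{\sqrt x}\Biggl(\sum_{n\in I_j(x,\delta x)}\Lambda(n)-\delta x\Biggr).
\]

The main results rest on two propositions. The first is unconditional. It is essential that $L$ does not depend on $A$ or on the scales $H_\ell$.

\begin{proposition}\label{prop:cluster}
Let $w_1,\dots,w_r\geq0$ be rational numbers with sum $1$, and let $0<\varepsilon<1$. There is an integer $L\geq2$, and for each $A\geq1$ a number $H_0\geq10$, with the following property. Let $X$ be sufficiently large, and suppose that
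\begin{equation}\label{eq:scales}
H_1\leq A\log X,\qquad H_\ell\geq KH_{\ell+1}\quad(1\leq\ell<L),\qquad H_L\geq H_0.
\end{equation}
Then there are $\ell\in[L]$ and a set $\GG\subseteq[(1-2\eta)X,(1+2\eta)X]$ with $\meas(\GG)\geq X^{1-o(1)}$ such that, whenever $x\in\GG$ and $|h/H_\ell-1|\leq4\eta$,
\begin{enumerate}
\item[(a)] $\Pi(x,h)\geq1$ and $|\pi_j(x,h)/\Pi(x,h)-w_j|\leq\varepsilon$ for all $j$;
\item[(b)] no $I_j(x,h)$ contains a prime power $p^a$ with $a\geq2$;
\item[(c)] if $H_1\leq\sqrt{\log X}$, then $\pi_j(x,h)=0$ for all $j$ with $w_j=0$.
\end{enumerate}
If $H_L\geq A^{-1}\log X$, then one can take $\meas(\GG)\gg X$. The estimates are uniform in $H_1,\dots,H_L$.
\end{proposition}

The second proposition is a quantitative form of almost periodicity, in the spirit of Cram\'er's mean square estimate. For $y>1$, put
\[
R(y):=\psi(y)-y+\log2\pi+\tfrac12\log(1-y^{-2}).
\]

\begin{definition}
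Let $Z\geq2$. A number $\tau\geq0$ is a \textit{$Z$-period} if $\|\gamma\tau/2\pi\|\leq1/Z$ for all ordinates $0<\gamma\leq Z$.
\end{definition}

\begin{proposition}\label{prop:return}
Assume RH, and let $Z\geq2$.
\begin{enumerate}
\item[(i)] Uniformly for $X\geq1$ and for $Z$-periods $\tau$, we have
\[
\int_X^{4X}\bigl|e^{-\tau/2}R(e^\tau y)-R(y)\bigr|^2dy\ll\frac{X^2\log^2Z}{Z}.
\]
\item[(ii)] There is $C_Z>0$ such that $[U-C_Z,U]$ contains a $Z$-period for every $U\geq C_Z$.
\item[(iii)] For every $U>0$, there is an integer $m\geq1$ with $\log m\ll Z\log^2Z$ such that $mU$ is a $Z$-period.
\end{enumerate}
The implied constants are absolute.
\end{proposition}

\section{Main results}

\begin{definition}
A \textit{pattern} is a set $\Omega\subseteq\R^r$ which is either an open cone meeting $(0,\infty)^r$ or one of the $2^r$ open orthants. A number $\delta\in(0,1)$ is \textit{exceptional} for $\Omega$ if the set
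\[
\{x\geq2:\bE(x;\delta,\bt)\in\Omega\}
\]
has lower density zero.
\end{definition}

Here a cone is a set invariant under multiplication by positive scalars. In particular, each ordering $y_{\sigma(1)}>\dots>y_{\sigma(r)}$ defines a pattern.

\begin{theorem}\label{thm:main}
Assume RH, and let $\Omega$ be a pattern. There is a constant $C=C(\bt,\Omega)$ such that, for every sufficiently small $\delta_0>0$, at most $C$ dyadic intervals contain an exceptional $\delta$ with
\begin{equation}\label{eq:window}
\delta_0\leq\delta\leq\delta_0\Bigl(\log\frac1{\delta_0}\Bigr)^{1/3}.
\end{equation}
Consequently, for $M\geq2$ we have
\[
\#\bigl\{1\leq m\leq M:[2^{-m},2^{1-m})\text{ contains an exceptional }\delta\bigr\}\ll_{\bt,\Omega}\frac M{\log M}.
\]
\end{theorem}

If $\delta$ tends to zero slowly with $x$, then it passes through every small scale, and the exceptional set disappears.

\begin{theorem}\label{thm:moving}
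Assume RH. Let $0<c<1$ and $\delta(x):=(\log\log x)^{-c}$. For every pattern $\Omega$, there are arbitrarily large $x$ with $\bE(x;\delta(x),\bt)\in\Omega$.
\end{theorem}

Under RH and LI, Corollaries 3.1 and 3.3 of \cite{L} give asymptotic formulas for the logarithmic densities of the sign patterns and the orderings. Without LI we obtain positivity, but not the existence or the size of these densities.

\begin{corollary}\label{cor:all}
Assume RH. For all $\delta\in(0,1)$ outside a set of logarithmic density zero, each of the $r!$ orderings and each of the $2^r$ sign patterns of $E(x;\delta,t_1),\dots,E(x;\delta,t_r)$ occurs on a set of $x$ of positive lower density.
\end{corollary}

\begin{remark}
In \cite{L}, the coordinates are first divided by standard deviations whose ratios tend to $1$ as $\delta\to0^+$. Such a normalization does not affect Corollary \ref{cor:all}, since Theorem \ref{thm:main} applies to the cone $y_{\sigma(1)}>2y_{\sigma(2)}>\dots>2^{r-1}y_{\sigma(r)}>0$.
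\end{remark}

Leung \cite[Section 11]{L} also asked how logarithmic density gives way to natural density as the intervals shrink. Proposition \ref{prop:return} supplies a partial answer. For the intervals of Theorem \ref{thm:moving}, the Gaussian law with variance $\delta\log\frac1\delta$ is false in natural density. The argument is a relative of the disproof of Hooley's conjecture by Fiorilli and Martin \cite{FM}.

\begin{corollary}\label{cor:natural}
Assume RH, and let $0<c<1$. There is a sequence $X\to\infty$ along which, with $\delta=(\log\log X)^{-c}$, we have $E(x;\delta,0)=o(\sqrt\delta)$ for all $x\in[X,2X]$ outside a set of measure $o(X)$.
\end{corollary}

\section{Useful lemmas}

This section is unconditional, and its methods are standard. We give proofs because we need uniformity in the shifts. For a finite set $\HH$ of integers occupying $\nu_p$ residue classes modulo $p$, let
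\[
\Sing(\HH):=\prod_p\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-|\HH|}.
\]

\begin{lemma}\label{lem:singular}
Fix $m\geq1$. As $J\to\infty$, uniformly for sets $\HH\subseteq[-J,J]$ of $m$ integers,
\[
\sum_{|h_0|\leq J,\ h_0\notin\HH}\Sing(\HH\cup\{h_0\})\leq(2+o(1))J\,\Sing(\HH).
\]
In particular, the sum of $\Sing(\HH)$ over all such sets is $O(J^m)$.
\end{lemma}

\begin{proof}
If $\Sing(\HH)=0$, both sides vanish. Otherwise, let $\beta_p(h_0)\geq0$ be the factor at $p$ of $\Sing(\HH\cup\{h_0\})/\Sing(\HH)$. It equals $p/(p-1)$ if $h_0$ is congruent modulo $p$ to an element of $\HH$, and
\[
\frac p{p-1}\Bigl(1-\frac1{p-\nu_p}\Bigr)\leq1
\]
if not. Its mean over $h_0$ modulo $p$ is $1$. Put $y=\frac12\log J$. The product of the $\beta_p$ over $p\leq y$ has mean $1$ and period at most $4^y=o(J)$. Only $O(y/\log y)$ primes $p>y$ divide $\prod_{h\in\HH}(h_0-h)$, so the remaining product is at most $1+o(1)$. This proves the first assertion, and the second follows by induction on $m$.
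\end{proof}

A \textit{cutoff of level $\theta$} is a real function on $[0,\infty)^M$ which extends to a smooth compactly supported function on $\R^M$, and which vanishes when the sum of its arguments exceeds $\theta$. Fix positive integers $a_1,\dots,a_m$ with sum $M$. Given a cutoff $F$ and a set $\HH=\{h_1,\dots,h_m\}$, put
\[
\lambda_F(n):=\sum_{\boldsymbol d}F\Bigl(\Bigl(\frac{\log d_{ja}}{\log X}\Bigr)_{j,a}\Bigr)\prod_{j,a}\mu(d_{ja}),
\]
where $j\in[m]$, $a\in[a_j]$, and each $d_{ja}$ runs over the divisors of $n+h_j$. In this section and the next, $n$ runs over the integers in $(X,(1+\eta)X]$.

\begin{lemma}\label{lem:divisor}
There is a constant $c(F)$, depending only on $F$ and the $a_j$, such that the following hold uniformly for distinct integers $h_0,\dots,h_m$ of absolute value at most $\log^2X$.
\begin{enumerate}
\item[(i)] If $F$ has level $9/10$, then with $\Sing=\Sing(\HH)$,
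\[
\sum_n\lambda_F(n)=\bigl(c(F)\Sing+o(1+\Sing)\bigr)\frac{\eta X}{(\log X)^m}.
\]
\item[(ii)] If $F$ has level $2/5$, then with $\Sing=\Sing(\HH\cup\{h_0\})$,
\[
\sum_{n+h_0\text{ prime}}\lambda_F(n)=\bigl(c(F)\Sing+o(1+\Sing)\bigr)\frac{\eta X}{(\log X)^{m+1}}.
\]
\end{enumerate}
If all $a_j=2$ and $F=F_1\otimes F_1$, so that $\lambda_F=\lambda_{F_1}^2$, then
\[
c(F)=\int_{[0,\infty)^m}(\partial_1\cdots\partial_mF_1)^2.
\]
\end{lemma}

\begin{proof}
We use the Fourier method of \cite[Appendix D]{GT} and \cite[Section 4]{P}. Let $D$ be the least common multiple of the squarefree numbers $d_{ja}$. The conditions $d_{ja}\mid n+h_j$ define at most one class modulo $D$. Let $\alpha(\boldsymbol d)$ be the probability that they hold when $n$ is uniform modulo $D$, conditioned in case (ii) on $(n+h_0,D)=1$.

In case (i), the number of relevant $n$ is $\alpha(\boldsymbol d)\eta X+O(1)$, and the errors total at most $X^{9/10+o(1)}$. In case (ii), we replace $\eta X$ by the number of $n$ with $n+h_0$ prime, which is $(1+o(1))\eta X/\log X$. Each $D\leq X^{2/5}$ arises from at most $2^{M\omega(D)}$ tuples. By the Bombieri--Vinogradov theorem and the Cauchy--Schwarz inequality, the errors then total $O(X/(\log X)^{m+2})$. In both cases, it remains to show that
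\begin{equation}\label{eq:euler}
\sum_{\boldsymbol d}\alpha(\boldsymbol d)F\Bigl(\Bigl(\frac{\log d_{ja}}{\log X}\Bigr)_{j,a}\Bigr)\prod_{j,a}\mu(d_{ja})=\frac{c(F)\Sing+o(1+\Sing)}{(\log X)^m}.
\end{equation}

By Fourier inversion, there is a Schwartz function $\Phi$ with
\[
F(\boldsymbol y)=\int_{\R^M}\Phi(\boldsymbol\xi)\exp\Bigl(-\sum_{j,a}(1+i\xi_{ja})y_{ja}\Bigr)d\boldsymbol\xi.
\]
Put $s_{ja}=(1+i\xi_{ja})/\log X$. The left-hand side of \eqref{eq:euler} equals $\int\Phi(\boldsymbol\xi)\prod_p\mathcal K_p(\boldsymbol s)\,d\boldsymbol\xi$, where $\mathcal K_p(\boldsymbol s)$ is the mean of
\[
\prod_{j:\,p\mid n+h_j}\ \prod_{a\in[a_j]}(1-p^{-s_{ja}})
\]
over $n$ modulo $p$, omitting $n\equiv-h_0$ in case (ii). The Euler product is $O((\log X)^{O(1)})$, so we may restrict to $|\boldsymbol\xi|\leq\sqrt{\log X}$ with negligible error.

For nonempty $S\subseteq[a_j]$, write $s_{jS}=\sum_{a\in S}s_{ja}$ and $e_S=(-1)^{|S|+1}$, so that $\sum_Se_S=1$ for each $j$. Define $\mathcal Q_p$ by
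\[
\mathcal K_p(\boldsymbol s)=\mathcal Q_p(\boldsymbol s)\prod_{j,S}(1-p^{-1-s_{jS}})^{e_S}.
\]
In both cases, $\prod_p\mathcal Q_p(\boldsymbol0)=\Sing$. When all $s_{ja}$ have nonnegative real part, we have
\[
\mathcal Q_p(\boldsymbol s)=1+O(1/p),\qquad \mathcal Q_p(\boldsymbol s)-\mathcal Q_p(\boldsymbol0)\ll|\boldsymbol s|\log p.
\]
Moreover, $\mathcal Q_p(\boldsymbol s)=1+O(p^{-2})$ unless $p$ divides a difference of two shifts.

Put $y=\log\log X$. Only $O(y/\log y)$ primes $p>y$ divide such a difference, so $\prod_{p>y}\mathcal Q_p=1+o(1)$, both at $\boldsymbol s$ and at $\boldsymbol0$. The products over $p\leq y$ at these two points differ by $O(|\boldsymbol s|y^2)=o(1)$. Hence $\prod_p\mathcal Q_p(\boldsymbol s)=\Sing+o(1+\Sing)$. The remaining factor is
\[
\prod_{j,S}\zeta(1+s_{jS})^{-e_S}=\frac{1+o(1)}{(\log X)^m}\prod_{j,S}\Bigl(\sum_{a\in S}(1+i\xi_{ja})\Bigr)^{e_S}.
\]
The last product has polynomial growth in $\boldsymbol\xi$. Taking $c(F)$ to be its integral against $\Phi$ proves \eqref{eq:euler}.

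When $a_j=2$, the factor of that product belonging to $j$ is
\[
\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}=\int_0^\infty(1+i\xi)(1+i\xi')e^{-(2+i\xi+i\xi')y}\,dy,
\]
and the stated formula for $c(F)$ follows from Fubini's theorem.
\end{proof}

Next come Maynard's weights \cite{M}, together with a bound for pairs of the kind used in \cite{BFM}. What matters is that the constant in (ii) is absolute.

\begin{lemma}\label{lem:maynard}
Let $B_0\geq1$. There is $B\geq B_0$ such that, for every sufficiently large $k$, there is a cutoff $F$ of level $1/10$ in $k$ variables with the following property. Let $X$ be sufficiently large, let $\sqrt{\log X}\leq J\leq\log^2X$, and let $\HH\subseteq[-J,J]$ consist of $k$ multiples of $k!$. Put $W_\HH(n):=\lambda_F(n)^2$, with one variable of $F$ for each shift. Then
\[
\sum_nW_\HH(n)\gg\frac X{(\log X)^k}.
\]
Moreover, if $n$ is chosen with probability proportional to $W_\HH(n)$, then
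\begin{enumerate}
\item[(i)] $B/(2k)\leq\mathbb P(n+h\text{ prime})\leq2B/k$ for $h\in\HH$;
\item[(ii)] $\mathbb P(n+h,\ n+h'\text{ both prime})\leq200B^2/k^2$ for distinct $h,h'\in\HH$;
\item[(iii)] the expected number of primes $n+h_0$ with $|h_0|\leq J$ and $h_0\notin\HH$ is at most $3J/\log X$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a smooth $g\geq0$, compactly supported in $(0,\infty)$, with
\[
\int g^2=1,\qquad\int yg(y)^2dy\leq\frac1{30},\qquad B:=\Bigl(\int g\Bigr)^2\geq B_0.
\]
Indeed, let $g_0$ be a smooth truncation of $1/(y\log y)$ to $[2,V]$. As $V\to\infty$, we have $\int g_0^2\asymp1$, $\int yg_0^2\ll1$ and $\int g_0\to\infty$. Take $g$ proportional to $g_0(by)$, with $b$ a large absolute constant.

Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[0,1/20]$ and to $0$ on $[1/10,\infty)$. Define
\[
f(\boldsymbol y):=\chi(y_1+\dots+y_k)\prod_{j=1}^kg(ky_j),\qquad F(\boldsymbol y):=\int_{y_1}^\infty\!\!\cdots\!\int_{y_k}^\infty f.
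\]
For $\nu=0,1,2$, let $\mathcal I_\nu$ be obtained by integrating $f$ over its first $\nu$ variables, squaring, and integrating over the others. Since $1/30<1/20$, the weak law of large numbers for the density $g^2$ shows that the factor $\chi$ has no asymptotic effect. Thus
\[
\mathcal I_\nu\sim k^{-k}(B/k)^\nu\qquad(k\to\infty).
\]

Fix a large $k$. As $\nu_p=1$ for $p\leq k$, we have $\Sing(\HH)\gg_k1$. Lemma \ref{lem:divisor}(i) now gives
\[
\sum_nW_\HH(n)\sim\mathcal I_0\,\Sing(\HH)\frac{\eta X}{(\log X)^k}.
\]
If $n+h_1$ is prime, only its divisor $1$ contributes to $\lambda_F(n)$. Apply Lemma \ref{lem:divisor}(ii) to the other $k-1$ shifts, with $F_1=F(0,\cdot)$. This gives $\mathbb P(n+h_1\text{ prime})=\mathcal I_1/\mathcal I_0+o(1)$, and (i) follows by symmetry.

For (ii), choose a cutoff $G$ of level $1/10$ in one variable with $G(0)=1$ and $\int_0^\infty G'^2\leq11$. Put
\[
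F^*(\boldsymbol y):=G(y_1)G(y_2)F(0,0,y_3,\dots,y_k).
\]
When $n+h_1$ and $n+h_2$ are both prime, $W_\HH(n)=\lambda_{F^*}(n)^2$. Summing the latter over all $n$ by Lemma \ref{lem:divisor}(i), we bound the probability by $121\,\mathcal I_2/\mathcal I_0+o(1)$.

Finally, (iii) follows from Lemma \ref{lem:divisor}(ii) with $F_1=F$, summed over $h_0$ by Lemma \ref{lem:singular}.
\end{proof}

\section{Proof of Proposition \ref{prop:cluster}}

Let $S:=\{j\in[r]:w_j>0\}$ and $w_*:=\min_{j\in S}w_j$. Put
\[
C_0:=202,\qquad\kappa:=\frac1{32C_0},\qquad L:=\Bigl\lceil\frac{2^{11}C_0^2}{\varepsilon^2w_*}\Bigr\rceil.
\]
We work on the tree of words $v=j_1\cdots j_\ell$ in the alphabet $S$, of length $0\leq|v|\leq L$. The words of length $L$ are its \textit{leaves}. Put $w_v:=w_{j_1}\cdots w_{j_\ell}$. These weights sum to $1$ over the words of any given length.

\begin{lemma}\label{lem:tree}
Let $B>0$. Suppose that each leaf $v$ carries a random variable $Y_v\geq0$ with
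\[
\mathbb EY_v\geq\tfrac12Bw_v,\qquad\mathbb EY_v^2\leq C_0B^2w_v^2.
\]
For any word $u$, let $Y_u$ be the sum of $Y_v$ over the leaves extending $u$. Then, with probability at least $\kappa$, there is a word $u$ with $|u|<L$ such that
\begin{equation}\label{eq:node}
Y_u\geq\tfrac14Bw_u,\qquad|Y_{uj}-w_jY_u|\leq\tfrac12\varepsilon Y_u\quad(j\in S).
\end{equation}
\end{lemma}

\begin{proof}
Put $D_v:=Y_v/(Bw_v)$ and $Q_\ell:=\sum_{|v|=\ell}w_v\,\mathbb ED_v^2$. Since $D_u=\sum_{j\in S}w_jD_{uj}$, we have
\[
Q_\ell-Q_{\ell-1}=\sum_{|u|=\ell-1}w_u\sum_{j\in S}w_j\,\mathbb E(D_{uj}-D_u)^2.
\]
Thus $0\leq Q_0\leq\dots\leq Q_L\leq C_0$, and $Q_\ell-Q_{\ell-1}\leq C_0/L$ for some $\ell$.

Choose a word $u$ of length $\ell-1$ with probability $w_u$, independently of the variables $Y_v$. Then $\mathbb ED_u\geq1/2$ and $\mathbb ED_u^2\leq C_0$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\leq\mathbb E\bigl(D_u1_{D_u\geq1/4}\bigr)\leq\bigl(C_0\,\mathbb P(D_u\geq\tfrac14)\bigr)^{1/2},
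\]
so that $\mathbb P(D_u\geq1/4)\geq2\kappa$. On the other hand, Chebyshev's inequality gives
\[
\mathbb P\Bigl(\max_{j\in S}|D_{uj}-D_u|>\frac\varepsilon8\Bigr)\leq\frac{64C_0}{\varepsilon^2w_*L}\leq\kappa.
\]
Hence, with probability at least $\kappa$, we have $D_u\geq1/4$ and $|D_{uj}-D_u|\leq\varepsilon D_u/2$ for all $j\in S$. This implies \eqref{eq:node}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cluster}]
We place the candidates on the tree, find a good node, and then count.

\smallskip
\textit{Step 1: The candidates.}
Put $A':=48TA/\kappa$, and apply Lemma \ref{lem:maynard} with $B_0=8A'/(\varepsilon w_*^L)$. Choose its parameter $k$ so that $kw_v$ is an integer for every leaf $v$, and set $H_0:=10(k+1)!$. Given scales satisfying \eqref{eq:scales}, put
\[
J:=4T\max\{H_1,\sqrt{\log X}\},\qquad z_{j_1\cdots j_\ell}:=t_{j_1}H_1+\dots+t_{j_\ell}H_\ell,
\]
where $z_v=0$ for the empty word. To each leaf $v$, attach the \textit{window}
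\[
[z_v-H_L/20,\ z_v+H_L/20].
\]

If $|u|=\ell\geq1$, then the centers of all words extending $u$, and the windows of all leaves extending $u$, lie within
\begin{equation}\label{eq:near}
\frac{TH_\ell}{K-1}+\frac{H_\ell}{20}<\frac{H_\ell}{10}
\end{equation}
of $z_u$. Two words of length $\ell$ differing only in their last letter have centers at least $H_\ell$ apart. Therefore the windows are disjoint. They also lie in $[-J,J]$.

Call a set $\HH$ of $k$ multiples of $k!$ \textit{adapted} if it has exactly $kw_v$ elements in the window of each leaf $v$. Adapted sets exist because $H_L\geq H_0$. For such a set, let $Y_v$ be the number of primes $n+h'$ with $h'\in\HH$ in the window of $v$. Let $Y^*$ be the number of primes $n+h_0$ with $|h_0|\leq J$ and $h_0\notin\HH$.

Now let $|u|=\ell-1<L$, and suppose that
\begin{equation}\label{eq:xh}
x\in n+z_u+[0,1],\qquad|h/H_\ell-1|\leq4\eta.
\end{equation}
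The endpoints of $I_j(x,h)-n$ differ from $z_u+(t_j\pm\frac12)H_\ell$ by at most $1+4\eta TH_\ell\leq H_\ell/5$. By \eqref{eq:near}, for $j\in S$ this interval contains the windows of all leaves extending $uj$.

All $r$ intervals $I_j(x,h)-n$ lie within $TH_\ell$ of $z_u$, and hence in $[-J,J]$. If a leaf first differs from $u$ in position $i<\ell$, then by \eqref{eq:near} its window is at distance at least $\frac45H_i\geq24TH_\ell$ from $z_u$. So that window meets none of the intervals. As the intervals are disjoint, we conclude that
\begin{equation}\label{eq:count}
\pi_j(x,h)=Y_{uj}+Y_j^*,\qquad Y_j^*\geq0,\qquad\sum_{j=1}^rY_j^*\leq Y^*,
\end{equation}
with the convention that $Y_{uj}=0$ for $j\notin S$.

\smallskip
\textit{Step 2: A good node.}
Fix an adapted $\HH$, and choose $n$ as in Lemma \ref{lem:maynard}. For each leaf $v$ we have $Bw_v\geq1$, and so
\[
\mathbb EY_v\geq\tfrac12Bw_v,\qquad\mathbb EY_v^2\leq2Bw_v+200B^2w_v^2\leq C_0B^2w_v^2.
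\]
By Lemma \ref{lem:tree}, some $u$ satisfies \eqref{eq:node} with probability at least $\kappa$.

We discard the following events. Since $\mathbb EY^*\leq12TA$, the event $Y^*>A'$ has probability at most $\kappa/4$. If $H_1\leq\sqrt{\log X}$, then $\mathbb EY^*=o(1)$, and we discard the whole event $Y^*\neq0$. Lastly, the divisor bound gives $W_\HH(n)\leq X^{o(1)}$, so each $n$ has probability at most $X^{-1+o(1)}$. We may therefore discard the at most $X^{1/2+o(1)}$ integers $n$ within distance $J$ of a higher prime power.

An event of probability at least $\kappa/2$ remains. On it, we have $Y^*\leq A'\leq\varepsilon Y_u/2$ by the choice of $B_0$. Thus \eqref{eq:node} and \eqref{eq:count} give $\Pi(x,h)\geq Y_u\geq1$ and
\[
|\pi_j(x,h)-w_j\Pi(x,h)|\leq|Y_{uj}-w_jY_u|+Y^*\leq\varepsilon\,\Pi(x,h).
\]
Hence (a), (b) and (c) hold for all $x,h$ satisfying \eqref{eq:xh}.

\smallskip
\textit{Step 3: Counting.}
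Let $\mathcal N$ be the set of $n$ for which there is a word $u$ such that (a), (b) and (c) hold throughout \eqref{eq:xh}. This set does not depend on $\HH$, and Step 2 shows that
\begin{equation}\label{eq:mass}
\sum_{n\in\mathcal N}W_\HH(n)\gg\frac X{(\log X)^k}
\end{equation}
for every adapted $\HH$. In particular, $|\mathcal N|\geq X^{1-o(1)}$.

If $H_L\geq A^{-1}\log X$, then there are $\gg(\log X)^k$ adapted sets. Let $W$ be the sum of their weights $W_\HH$, so that $\sum_{n\in\mathcal N}W(n)\gg X$ by \eqref{eq:mass}. Each product $W_\HH W_{\HH'}$ is a divisor sum to which Lemma \ref{lem:divisor}(i) applies, with shifts $\HH\cup\HH'$ and one of finitely many cutoffs of level $2/5$. Each union arises from $O(1)$ pairs $\HH,\HH'$. Hence, by Lemma \ref{lem:singular},
\[
\sum_nW(n)^2\ll\sum_{m=k}^{2k}\frac X{(\log X)^m}\sum_{\substack{\HH''\subseteq[-J,J]\cap\mathbb Z\\|\HH''|=m}}\bigl(1+\Sing(\HH'')\bigr)\ll X.
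\]
The Cauchy--Schwarz inequality now gives $|\mathcal N|\gg X$.

There are $O(1)$ words, so a single $u$ serves for $\gg|\mathcal N|$ values of $n$. Take $\ell=|u|+1$, and let $\GG$ be the union of the intervals $n+z_u+[0,1]$ over these $n$.
\end{proof}

\section{Proof of Proposition \ref{prop:return}}

By the explicit formula \cite[Chapter 17]{D}, for almost every $u>0$ we have
\[
P(u):=e^{-u/2}R(e^u)=\lim_{Z\to\infty}P_Z(u),\qquad P_Z(u):=-\sum_{|\gamma|\leq Z}\frac{e^{i\gamma u}}\rho.
\]
We use the fact that $[y,y+1]$ contains $O(\log(|y|+2))$ ordinates. For $Z'>Z$ and $U\geq0$,
\begin{align*}
\int_U^{U+2}|P_{Z'}-P_Z|^2\,du&\ll\int_{\R}e^{-|u-U|}|P_{Z'}-P_Z|^2\,du\\
&\ll\sum_{|\gamma|,|\gamma'|>Z}\frac1{|\gamma\gamma'|(1+(\gamma-\gamma')^2)}\ll\sum_{|\gamma|>Z}\frac{\log|\gamma|}{\gamma^2}\ll\frac{\log^2Z}Z.
\end{align*}
By Fatou's lemma, the same bound holds with $P$ in place of $P_{Z'}$. If $\tau$ is a $Z$-period, then for all $u$,
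\[
P_Z(u+\tau)-P_Z(u)\ll\frac1Z\sum_{|\gamma|\leq Z}\frac1{|\rho|}\ll\frac{\log^2Z}Z.
\]
Together these estimates give
\[
\int_U^{U+2}|P(u+\tau)-P(u)|^2\,du\ll\frac{\log^2Z}Z.
\]
Taking $U=\log X$ and $y=e^u$ proves (i).

Let $N(Z)$ be the number of ordinates in $(0,Z]$. Divide the torus $(\R/\mathbb Z)^{N(Z)}$ into $Q:=\lceil Z\rceil^{N(Z)}$ equal cubes, and consider the orbit $\tau\mapsto(\gamma\tau/2\pi)_{0<\gamma\leq Z}$ for $\tau\geq0$. If the orbit lies in the same cube at times $\tau\geq\tau'$, then $\tau-\tau'$ is a $Z$-period.

For (ii), choose one visiting time for each cube that is ever visited, and let $C_Z$ exceed all of these times. Given $U\geq C_Z$, subtract from $U$ the chosen time for the cube visited at time $U$. For (iii), note that two of the times $0,U,\dots,QU$ give the same cube, and that $\log Q\ll Z\log^2Z$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

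If $\Omega$ is the negative orthant, we add an interval with $t_{r+1}=T$ and replace $\Omega$ by the orthant with signs $(-,\dots,-,+)$. Both theorems for the new pattern imply them for the old one. We may therefore exclude this case, and choose $\bw$ and $\varepsilon$ as follows.
\begin{itemize}
\item If $\Omega$ is an open cone meeting $(0,\infty)^r$, choose $\bw\in\Omega$ with positive rational coordinates of sum $1$. Choose $\varepsilon$ so that $\Omega$ contains $\bw+[-2\varepsilon,2\varepsilon]^r$.
\item Otherwise $\Omega$ is an orthant. Let $\bw$ be the uniform probability vector on its positive coordinates, and let $\varepsilon=1/(2r)$.
\end{itemize}
In this section and the next, $L$ and $H_0$ are given by Proposition \ref{prop:cluster} with $A=1$. For $\tau\geq0$, put
\[
\mathcal B_\tau:=\bigl\{y\in[X/2,2X]:|e^{-\tau/2}R(e^\tau y)-R(y)|>1\bigr\}.
\]
If $\tau$ is a $Z$-period, then Proposition \ref{prop:return}(i) gives
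\begin{equation}\label{eq:bad}
\meas(\mathcal B_\tau)\ll\frac{X^2\log^2Z}Z.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $X$ be sufficiently large, suppose that \eqref{eq:scales} holds with $H_1\leq\sqrt{\log X}$, and take $\ell$ and $\GG$ from Proposition \ref{prop:cluster}. Let $x\in\GG$, $\tau\geq0$ and $|\delta x/H_\ell-1|\leq4\eta$. If none of the $2r$ points $x(1+(t_j\pm\frac12)\delta)$ lies in $\mathcal B_\tau$, then
\[
\bE(e^\tau x;\delta,\bt)\in\Omega.
\]
\end{lemma}

\begin{proof}
Put $h=\delta x$, so that $9\leq h\leq2\sqrt{\log X}$. The endpoints $y_\pm$ of $I_j(x,h)$ lie in $[X/2,2X]$, and
\[
\sqrt x\,E(e^\tau x;\delta,t_j)=e^{-\tau/2}\bigl(R(e^\tau y_+)-R(e^\tau y_-)\bigr)+O(X^{-2}).
\]
Since $y_\pm\notin\mathcal B_\tau$, property (b) gives
\begin{equation}\label{eq:transfer}
\sqrt x\,E(e^\tau x;\delta,t_j)=\sum_{p\in I_j(x,h)}\log p-h+\vartheta_j,\qquad|\vartheta_j|\leq3.
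\end{equation}
Each prime here has $\log p=\log X+O(1)$.

In the first case, divide \eqref{eq:transfer} by $\Pi(x,h)\log X$. By (a), the result is within $\varepsilon+o(1)$ of $w_j$, so the vector lies in $\Omega$.

In the second case, (a) gives $\pi_j(x,h)\geq1$ when $w_j>0$, so \eqref{eq:transfer} is positive. When $w_j=0$, the sum is empty by (c), so \eqref{eq:transfer} is at most $-6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the range \eqref{eq:window} contains exceptional numbers $\delta_1,\dots,\delta_L$ with $\delta_\ell\geq K\delta_{\ell+1}$. Put
\[
X:=H_0/\delta_0,\qquad H_\ell:=\delta_\ell X.
\]
For small $\delta_0$, these scales satisfy \eqref{eq:scales} and $H_1\leq\sqrt{\log X}$. Take $\ell$ and $\GG$ from Proposition \ref{prop:cluster}. Every $x\in\GG$ has $|\delta_\ell x/H_\ell-1|\leq2\eta$.

Let $Z=X^2$, and let $\tau$ be any $Z$-period. By \eqref{eq:bad}, the set of $x$ for which one of the points $x(1+(t_j\pm\frac12)\delta_\ell)$ lies in $\mathcal B_\tau$ has measure $O(\log^2X)$. This is less than $\frac12\meas(\GG)$. Hence, by Lemma \ref{lem:transfer},
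\[
\meas\{2\leq x'\leq2e^\tau X:\bE(x';\delta_\ell,\bt)\in\Omega\}\geq\tfrac12e^\tau\meas(\GG).
\]

Now keep $X$ fixed. For every large $X'$, Proposition \ref{prop:return}(ii) provides a $Z$-period $\tau$ with $e^{-C_Z}X'\leq2e^\tau X\leq X'$. So the set of $x'$ with $\bE(x';\delta_\ell,\bt)\in\Omega$ has lower density at least
\[
\frac{e^{-C_Z}\meas(\GG)}{4X}>0.
\]
This contradicts the assumption that $\delta_\ell$ is exceptional.

Consider therefore a largest set of exceptional numbers in \eqref{eq:window}, any two of which differ by a factor of at least $K$. It has fewer than $L$ elements, and every exceptional number in \eqref{eq:window} is within a factor $K$ of one of them. This proves the first assertion, with $C\ll L\log K$.

For $\sqrt M\leq m\leq M$, the range \eqref{eq:window} with $\delta_0=2^{-m}$ contains $\gg\log M$ consecutive dyadic intervals. Thus $O(M/\log M)$ such ranges cover all but $O(\sqrt M)$ of the first $M$ dyadic intervals, and the second assertion follows.
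\end{proof}

\section{Proof of Theorem \ref{thm:moving}}

Fix $\nu>0$ with $1+\nu<1/c$, and put $H_\ell:=K^{L-\ell}H_0$ for $\ell\in[L]$. For large $X$, take $\ell$ and $\GG$ from Proposition \ref{prop:cluster}. Set
\[
Z:=X^{1+\nu},\qquad U:=\exp\bigl((X/H_\ell)^{1/c}\bigr).
\]
By Proposition \ref{prop:return}(iii), there is a $Z$-period $\tau=mU$ with
\[
0\leq\log m\ll X^{1+\nu}\log^2X=o(\log U).
\]
Uniformly for $x\in[X/2,2X]$, it follows that $\log\log(e^\tau x)\sim\log U$, and hence that $\delta(e^\tau x)\sim H_\ell/X$. In particular,
\[
|\delta(e^\tau x)\,x/H_\ell-1|\leq4\eta\qquad(x\in\GG).
\]

Since $\delta(y)$ and $y\delta'(y)$ tend to zero, each of the $2r$ maps
\[
x\mapsto x\bigl(1+(t_j\pm\tfrac12)\delta(e^\tau x)\bigr)
\]
has derivative $1+o(1)$ on $[X/2,2X]$. By \eqref{eq:bad}, the preimages of $\mathcal B_\tau$ under these maps have total measure $O(X^{1-\nu}\log^2X)$. As $\meas(\GG)\geq X^{1-o(1)}$, some $x\in\GG$ avoids them all.

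Lemma \ref{lem:transfer} now shows that $x'=e^\tau x$ satisfies $\bE(x';\delta(x'),\bt)\in\Omega$. Since $x'\geq X/2$ and $X$ is arbitrarily large, the theorem follows. \qed

\section{Proof of corollaries}

\begin{proof}[Proof of Corollaries \ref{cor:intro} and \ref{cor:all}]
Apply Theorem \ref{thm:main} to the $r!$ orderings and the $2^r$ orthants. The union of the dyadic intervals containing an exceptional number for one of these patterns has logarithmic density zero. This proves Corollary \ref{cor:all}.

When $t_j=j-\frac12$, we have $\sqrt x\,E(x;\delta,t_j)=\psi_j(x,\delta x)-\delta x$. So Corollary \ref{cor:intro} follows from Corollary \ref{cor:all} and Theorem \ref{thm:moving}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:natural}]
This time we make the prime-free interval $(1,2)$ recur. For large $Z$, take the $Z$-period $\tau$ given by Proposition \ref{prop:return}(iii) with $U=Z$, and put $X=e^\tau$. Then $X\geq e^Z$ and $\log\log X\ll Z\log^2Z$. Hence, as $Z\to\infty$, we have $\delta\to0$ and $(\log^2Z)/Z=o(\delta)$.

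For $1+\delta^{1/4}\leq y\leq2-\delta^{1/4}$, the points $y_\pm=y(1\pm\delta/2)$ lie in $(1,2)$, where $\psi$ vanishes. Therefore $R(y_+)-R(y_-)\ll\delta^{3/4}$. By Proposition \ref{prop:return}(i), applied on $[1,4]$, the difference
\[
\sqrt y\,E(Xy;\delta,0)-\bigl(R(y_+)-R(y_-)\bigr)
\]
has mean square $o(\delta)$ over this range of $y$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Primes in shorter intervals}\label{sec:shorter}

RH was used only to magnify the clusters of Proposition \ref{prop:cluster}. At their original size, no hypothesis is needed.

\begin{theorem}\label{thm:uncond}
Let $\Omega\subseteq\R^r$ be an open cone meeting $(0,\infty)^r$, for instance any ordering. Then the following hold unconditionally.
\begin{enumerate}
\item[(i)] For every sufficiently large fixed $h$, there are arbitrarily large $x$ with $\bpi(x,h)\in\Omega$.
\item[(ii)] For every $\lambda>0$ outside finitely many dyadic intervals, and in particular for every sufficiently large $\lambda$, the set of $x$ with $\bpi(x,\lambda\log x)\in\Omega$ has positive upper density.
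\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\bw$ and $\varepsilon$ as in Section \ref{sec:main}, so that property (a) implies $\bpi(x,h)\in\Omega$.

If (i) fails for an unbounded set of $h$, choose $H_1,\dots,H_L\geq H_0$ from that set with $H_\ell\geq KH_{\ell+1}$. Apply Proposition \ref{prop:cluster} with $A=1$ and let $X\to\infty$. Some index $\ell$ occurs for arbitrarily large $X$, which is a contradiction.

If (ii) fails in infinitely many dyadic intervals, choose failing values $\lambda_1,\dots,\lambda_L$ with $\lambda_\ell\geq K\lambda_{\ell+1}$. Since $L$ is independent of $A$, we may apply Proposition \ref{prop:cluster} with
\[
A=\max\{\lambda_1,1/\lambda_L\},\qquad H_\ell=\lambda_\ell\log X.
\]
Then $\meas(\GG)\gg X$, and $\lambda_\ell\log x\sim H_\ell$ for $x\in\GG$. Again some $\ell$ occurs for arbitrarily large $X$, which is a contradiction.
\end{proof}

The proof bounds the number of bad dyadic scales but does not locate them. The thresholds for $h$ and $\lambda$ are therefore ineffective.

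\section{Open questions}

Can the exceptional set in Theorem \ref{thm:main} be removed for small $\delta$? The martingale argument shows that the primes cannot evade a pattern at many scales at once, but it gives no information about any one scale chosen in advance.

Do all orderings occur for intervals of length $x^\theta$ with $0<\theta<1$? This range lies between those of Theorems \ref{thm:uncond} and \ref{thm:moving}, and neither proof reaches it.

Finally, our argument uses the freedom to translate and rescale the intervals. It does not settle the Shanks--R\'enyi problem for the residue classes to a fixed modulus, nor does it remove LI from the Gaussian law of \cite{L}.

\end{document}
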